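\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Right Adjoints and Weak Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which extensions of generalized algebraic theories have a
forgetful functor with a right adjoint. Moeneclaey showed that
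interpretations, such as parametricity, have this property, and conjectured
that some weakening of this notion is necessary and sufficient. We prove this
conjecture for extensions without new sorts, and we give a criterion with one
test per declaration which also allows new sorts.

When the base theory has equality sorts, which can always be added without
changing its category of models, no weakening is needed and Moeneclaey's
theorem has an exact converse. Over commutative rings the exact converse is
false. Finally, the existence of a right adjoint is $\Pi^0_2$-complete for
finite theories, so it cannot be characterized by finite certificates.
\end{abstract}

\tableofcontents

\section{Overview}

\subsection{Interpretations and cofree models}

Parametricity associates a relation to each type, and to each term a proof
that it respects relations. It is defined by recursion on the syntax of type
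theory. Moeneclaey \cite{M21} isolated this pattern for any generalized
algebraic theory $T$. An \emph{interpretation} of $T$ is an extension $T'$ by
recursively defined unary operations and inductively proved unary equations.
His main theorem \cite[Theorem 3]{M21} says that the forgetful functor
\[
U:\Alg_{T'}\to\Alg_T
\]
of an interpretation has a right adjoint. So there is a cofree $T'$-model on
any $T$-model. For parametricity it consists of semi-cubical types.

The conclusion of \cite{M21} conjectures a converse: the existence of a right
adjoint should be equivalent to some condition on the extension, lying between
being an interpretation and having unary operations. The goal of this paper is
to find this condition, and to locate it exactly between these two bounds.

\subsection{Earlier work}

The closest work is \cite{M21} and Moeneclaey's thesis \cite{M22}, where
interpretations are recast as \emph{extensions by section}, using the displayed
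algebras of \cite{KKA,KK}. These works give sufficient conditions. We know of
no syntactic converse in the literature.

For one-sorted algebraic theories there is a classical semantic answer. Freyd
\cite{Freyd} described right adjoints between varieties by co-algebra objects.
Tall and Wraith \cite{TW,Wraith} described the extensions with a right adjoint
by monoids of such objects, which over commutative rings are the plethories of
\cite{BW}. The idea of recovering an extension from its unary terms comes from
there. What we add to it is the treatment of dependent sorts and new sorts, the
test on declarations, and the comparison with recursive definitions.

We also use two familiar facts on coalgebras. Their forgetful functors create
colimits, which holds in the much wider setting of Ulmer's bialgebras (see
\cite{Forsman}). Moreover coalgebras for a comonad are coalgebras for an
endofunctor subject to coequations \cite{AP}.

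\subsection{Content of this paper}

A \emph{weak interpretation} differs from an interpretation in one point. When
checking that the recursion respects the axioms of $T$, one may use some unary
equations, which the recursion must then preserve as well. For extensions
without new sorts, taken up to isomorphism, we obtain:
\begin{center}
\begin{tabular}{|c|}
\hline
interpretation $\ \subsetneq\ $ weak interpretation $\ =\ $ right adjoint
$\ \subsetneq\ $ unary operations\\
\hline
\end{tabular}
\end{center}
We proceed as follows.
\begin{itemize}
\item Section \ref{sDef} defines equality sorts and weak interpretations.
\item Section \ref{sLocal} treats arbitrary extensions. We show that $U$ has a
right adjoint if and only if the context of each declaration of $T'$
\emph{splits} (Theorem \ref{tLocal}). For a finite theory this is a test on
finitely many colimits, whereas \cite[Theorem 2]{M21} asks for all finite
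colimits and excludes new sorts.
\item Section \ref{sConverse} proves the conjecture, and the exact converse for
theories with equality sorts (Theorem \ref{tMain}). Two examples then show that
the inclusions above are strict.
\item Section \ref{sComplexity} shows that the existence of a right adjoint is
$\Pi^0_2$-complete (Theorem \ref{tComplexity}). As a consequence the converse
needs infinitely many declarations, even when $T'$ is finite.
\end{itemize}

\section{Weak interpretations}
\label{sDef}

\subsection{Theories and telescopes}

By a \emph{theory} we mean a finitary generalized algebraic theory
\cite{Cartmell}, given as a well-ordered and possibly infinite list of
declarations. These are sorts, operations and axioms:
\[
\Gamma_s\vdash s,\qquad \Gamma_c\vdash c:s(\sigma),\qquad \Gamma\vdash l=r.
\]
Each declaration has a finite context and is well-formed given the earlier
ones. As in the signatures of \cite{KKA}, axioms equate terms and not sorts. An
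\emph{extension} $T\subset T'$ is a theory $T'$ with $T$ as an initial segment.
Two extensions are \emph{isomorphic over $T$} if there is an isomorphism
between their categories of models commuting with the forgetful functors to
$\Alg_T$.

A \emph{telescope} is a well-ordered and possibly infinite list of typed
variables and equations between terms, each well-formed given the earlier
entries. It is \emph{pure} if it contains no equation. So contexts are the
finite pure telescopes. For a model $A$ and a telescope $\Delta$, we write
$A(\Delta)$ for the set of solutions of $\Delta$ in $A$.

\begin{notation}
We put $\Gamma_s^+=(\Gamma_s,x:s)$. An \emph{element} of $A$ of sort $s$ is a
member of $A(\Gamma_s^+)$, and its \emph{boundary} is its restriction to
$\Gamma_s$. We identify a term $t:s(\sigma)$ in context $\Gamma$ with the
substitution $(\sigma,t):\Gamma\to\Gamma_s^+$. A term, operation or equation is
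\emph{unary} if its context is some $\Gamma_s^+$.
\end{notation}

We use the following standard facts \cite{Cartmell,KKA,AR}.
\begin{itemize}
\item The category $\Alg_T$ is complete and cocomplete. Limits are computed on
elements, and a morphism which is bijective on elements is an isomorphism.
\item The functor $A\mapsto A(\Delta)$ is represented by the model $F\Delta$ of
terms over $\Delta$ modulo provable equality. This is the initial model of $T$
extended by $\Delta$, read as a list of constants and closed axioms.
\end{itemize}
By the Yoneda lemma, any natural map $A(\Delta)\to A(\Gamma_s^+)$ is therefore
given by a term. Moreover an equation satisfied by all solutions of $\Delta$ in
all models is provable from $\Delta$. In particular, extensions without new
sorts which are isomorphic over $T$ define each other's operations by terms.

\begin{notation}
Let $l:s(\sigma)$ and $r:s(\tau)$ be terms of the same sort in the same
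context. We write $l\equiv r$ for the list consisting of the $\sigma_i\equiv
\tau_i$ in order, followed by $l=r$. By induction on $s$ this is a finite
well-formed list of equations. It says that $l$ and $r$ denote the same
element, and we count it as one equation.
\end{notation}

\subsection{Equality sorts}

\begin{definition}
An \emph{equality sort} for $s$ is a sort $\Eq_s$ in context
$(\Gamma_s,x:s,x':s)$, with a term $\refl:\Eq_s(x,x)$, such that $x=x'$ is
provable from $e:\Eq_s(x,x')$. A theory \emph{has equality sorts} if each sort
$s$ either has an equality sort, or is such that any two terms of a type
$s(\sigma)$ are provably equal.
\end{definition}

Given any $T$, let $T^=$ be obtained by adding for each sort $s$ a sort
$\Eq_s$, an operation $\refl$, the axiom deriving $x=x'$ from $e$, and the
axiom $e=e'$ for $e,e':\Eq_s(x,x')$. Then $T^=$ has equality sorts. In a model
the set $\Eq_s(a,a')$ is a singleton if $a=a'$ and is empty otherwise. So the
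forgetful functor $\Alg_{T^=}\to\Alg_T$ is an equivalence.

The next lemma is an instance of the small object argument. See \cite{Frey} for
the underlying factorization system.

\begin{lemma}
\label{lPresent}
Any morphism $g:F\Delta\to B$ is isomorphic under $F\Delta$ to a map
$F\Delta\to F(\Delta,\Delta')$. If $T$ has equality sorts, then $\Delta'$ can
be chosen pure.
\end{lemma}
\begin{proof}
We build telescopes $\Delta_n$ and morphisms $g_n:F\Delta_n\to B$, starting
from $\Delta$ and $g$. To get $\Delta_{n+1}$ we add to $\Delta_n$:
\begin{enumerate}
\item for each type $s(\sigma)$ over $\Delta_n$ and each element $b$ of sort
$s$ with boundary $g_n(\sigma)$, a variable of type $s(\sigma)$ which is sent
to $b$;
\item for any two terms over $\Delta_n$ with the same type and the same image
by $g_n$, the equation between them.
\end{enumerate}
Let $\Delta_\omega$ be the union and $g_\omega:F\Delta_\omega\to B$ the induced
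morphism. Derivations are finite, so each type or term over $\Delta_\omega$
appears at a finite stage. Hence $g_\omega$ maps the terms of type $s(\sigma)$
onto the elements with boundary $g_\omega(\sigma)$ by (1), and it does so
injectively by (2). By induction on the length of a context $\Gamma$, it is
bijective on solutions of $\Gamma$. So it is an isomorphism.

If $T$ has equality sorts we omit (2), so that only injectivity needs a new
argument. Let $a,a':s(\sigma)$ have the same image. If $s$ has an equality
sort, then $\refl$ lifts by surjectivity to a term of type $\Eq_s(a,a')$, so
$a=a'$. Otherwise $a=a'$ holds by hypothesis.
\end{proof}

\subsection{Definition of a weak interpretation}

We first describe the data of a recursive definition. This is a displayed
algebra definable in $T$ as in \cite{M21,KK}, except that the displayed sorts
are arbitrary telescopes.

\begin{definition}
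A \emph{recursor} for $T$ gives, in the order of the declarations:
\begin{itemize}
\item for each sort $s$, a telescope $s^*$ over $(\Gamma_s,\Gamma_s^*,x:s)$;
\item for each operation $\Gamma_c\vdash c:s(\sigma)$, a list of terms $c^*$
over $(\Gamma_c,\Gamma_c^*)$ which is provably a solution of
$s^*[\sigma,\sigma^*,c]$;
\item for each axiom $\Gamma\vdash l=r$, proofs of the equations $l^*=r^*$ from
$(\Gamma,\Gamma^*)$.
\end{itemize}
Here $\Gamma^*$ contains a copy $x^*$ of $s^*[\sigma,\sigma^*,x]$ for each
variable $x:s(\sigma)$ of $\Gamma$, and the star is extended to terms by
$c(\tau)^*=c^*[\tau,\tau^*]$. The telescopes, terms and proofs may use all of
$T$. The recursor is \emph{pure} if each $s^*$ is pure.
\end{definition}

A recursor defines a functor $G:\Alg_T\to\Alg_T$ with
\[
GA(\Gamma)=A(\Gamma,\Gamma^*),
\]
where $c$ acts as $(c,c^*)$. Forgetting the starred variables gives a natural
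morphism $\pi:GA\to A$.

A recursor also defines an extension $T_0=(T,O,E_0,E)$, its \emph{extension by
section}. It consists of the following declarations.
\begin{itemize}
\item The set $O$ has a unary operation $u_y$ in context $\Gamma_s^+$ for each
variable $y$ of $s^*$. Its type is that of $y$, with the starred variables
replaced by the corresponding operations.
\item The set $E_0$ has a unary axiom for each equation of $s^*$, obtained by
the same replacement.
\item The set $E$ has the recursion equations
\[
u_y(c(x_1,\dots,x_n))=c^*_y\big(x_1,u(x_1),\dots,x_n,u(x_n)\big),
\]
where $u(x_i)$ lists the operations of $O$ applied to $x_i$.
\end{itemize}
These are ordered as the declarations of $T$ they come from. Interpreting $O$
and $E_0$ in $A$ amounts to choosing a section $\alpha$ of $\pi$ on elements,
compatible with boundaries. Then $E$ says that $\alpha$ commutes with
operations. So a model of $T_0$ is a pair
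\begin{equation}
\label{eSection}
(A,\ \alpha:A\to GA)\quad\text{with}\quad\pi\circ\alpha=\id,
\end{equation}
and a morphism $(A,\alpha)\to(B,\beta)$ is an $f:A\to B$ with
$Gf\circ\alpha=\beta\circ f$.

\begin{definition}
Let $E'$ be a set of unary equations in $T_0$. An element of sort $s$
\emph{satisfies} $E'$ if it satisfies the equations of $E'$ with context
$\Gamma_s^+$. We call $E'$ \emph{inductive} if for each operation $c$ of $T$,
the theory $T_0$ proves that $c(x_1,\dots,x_n)$ satisfies $E'$ from the
hypothesis that each $x_i$ does.

A \emph{weak interpretation} of $T$ is an extension
\[
T,O,E_0,E,E'
\]
given by a recursor and an inductive set $E'$. It is an \emph{interpretation}
if the recursor is pure, that is if $E_0$ is empty.
\end{definition}

\begin{remark}
The last notion is that of \cite{M21}. We have spelled out ``recursively
defined'' and ``proved inductively'' in the way they are used in the proofs
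there. As in that definition, $O$ and $E'$ are arbitrary sets.
\end{remark}

\begin{example}
Parametricity is given by a pure recursor with one variable in each $s^*$, and
$E'$ empty. Groups are obtained from monoids by the pure recursor with $1^*=1$
and $(xx')^*=x'^*x^*$, together with the inductive equations $x\,u(x)=1$ and
$u(x)\,x=1$.
\end{example}

\begin{example}
\label{xRing}
Let $T$ be the theory of commutative rings. The idempotents of a ring form a
Boolean ring, so the telescope $(y,\ y^2=y)$ carries a recursor. The resulting
weak interpretation adds one operation $e$ with $e(x)^2=e(x)$ and
\begin{align*}
e(0)&=0, & e(1)&=1, & e(-x)&=e(x),\\
e(xx')&=e(x)e(x'), & e(x+x')&=e(x)+e(x')-2e(x)e(x').
\end{align*}
The equation $y^2=y$ is needed to check the axiom $x+(-x)=0$.
\end{example}

\section{A local criterion for right adjoints}
\label{sLocal}

In this section $T\subset T'$ is any extension, possibly with new sorts. We
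write $F'\Gamma$ for the free $T'$-model on a context $\Gamma$ of $T'$.

\subsection{Split contexts}

\begin{notation}
We put $P\Gamma=UF'\Gamma$. This $T$-model consists of the terms of $T'$ in
context $\Gamma$ whose sort belongs to $T$. A substitution
$\tau:\Delta\to\Gamma$ induces $P\tau:P\Gamma\to P\Delta$, sending $t$ to
$t[\tau]$.
\end{notation}

\begin{definition}
The empty context \emph{splits} if $P\emptyset$ is initial in $\Alg_T$. A
context $(\Delta,x:s(\sigma))$ \emph{splits} if $\Delta$ splits and the
following square is a pushout in $\Alg_T$:
\begin{equation}
\label{eSquare}
\vcenter{\xymatrix{
P\Gamma_s\ar[r]\ar[d]_{P\sigma} & P\Gamma_s^+\ar[d]^{P(\sigma,x)}\\
P\Delta\ar[r] & P(\Delta,x:s(\sigma))
}}
\end{equation}
\end{definition}

\begin{remark}
This is a condition on terms and provable equations. For one-sorted theories it
says the following of each prefix $(x_1,\dots,x_n)$ of the context. Every term
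of $T'$ equals a term of $T$ applied to unary terms $p(x_i)$. Moreover, every
equation which $T'$ proves between such expressions follows in $T$ from the
relations which $T'$ proves between the $p(x_i)$ for one $i$ at a time.
\end{remark}

\subsection{Construction of the right adjoint}

\begin{theorem}
\label{tLocal}
For any extension $T\subset T'$, the following are equivalent:
\begin{enumerate}
\item $U$ has a right adjoint.
\item $U$ preserves the initial object and pushouts.
\item The context of each declaration of $T'$ splits.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). The model $F'\emptyset$ is initial. The square
(\ref{eSquare}) is the image by $U$ of a pushout, because any $T'$-model $B$
satisfies
\[
B(\Delta,x:s(\sigma))=B(\Delta)\times_{B(\Gamma_s)}B(\Gamma_s^+).
\]
So (2) implies (3).

Now we assume (3) and fix a $T$-model $D$. We put $H(\Gamma)=\Hom(P\Gamma,D)$.
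For $h\in H(\Delta)$ and $\tau:\Delta\to\Gamma$ we write $h\cdot\tau$ for
$h\circ P\tau\in H(\Gamma)$. If $\Delta$ has variables $x_1,\dots,x_n$ we put
\[
\kappa(h)=(h\cdot x_1,\dots,h\cdot x_n).
\]

\emph{The model.} We build a $T'$-model $R=R(D)$, whose set of elements of sort
$s$ is $H(\Gamma_s^+)$, by induction on the declarations of $T'$. We maintain
the following for all contexts $\Delta$ and all terms $t$ in $\Delta$ formed
from the declarations already treated:
\begin{enumerate}
\item[(a)] $\kappa$ maps $H(\Delta)$ to $R(\Delta)$;
\item[(b)] $t^R(\kappa(h))=h\cdot t$ for all $h\in H(\Delta)$.
\end{enumerate}
Applied entrywise, (b) gives $\tau^R(\kappa(h))=\kappa(h\cdot\tau)$ for
substitutions $\tau$.

We claim that (a) and (b) imply that $\kappa:H(\Delta)\to R(\Delta)$ is
bijective when $\Delta$ splits. For the empty context both sides are
singletons. For a split context $(\Delta,x:s(\sigma))$ we have
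\begin{align*}
H(\Delta,x:s(\sigma))&=H(\Delta)\times_{H(\Gamma_s)}H(\Gamma_s^+),\\
R(\Delta,x:s(\sigma))&=R(\Delta)\times_{R(\Gamma_s)}H(\Gamma_s^+).
\end{align*}
The map $\kappa$ is bijective for $\Delta$ by induction on the length. It is
bijective for $\Gamma_s$ by the claim at the earlier stage where $s$ was
declared, since $\Gamma_s$ splits by (3). The two cospans correspond by (b) and
by the definition of boundaries below, so the claim holds.

There are three kinds of declarations to treat.
\begin{itemize}
\item For a sort $s$, we define the boundary of $h\in H(\Gamma_s^+)$ as
$\kappa(h\cdot w)$, where $w:\Gamma_s^+\to\Gamma_s$ is the projection.
\item For an operation $\Gamma_c\vdash c:s(\sigma)$, we define
$c^R(\kappa(h))=h\cdot c$. This makes sense as $\Gamma_c$ splits. The boundary
of $h\cdot c$ is $\kappa(h\cdot\sigma)=\sigma^R(\kappa(h))$, as required.
\item For an axiom $\Gamma\vdash l=r$, we have
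\[
l^R(\kappa(h))=h\cdot l=h\cdot r=r^R(\kappa(h)).
\]
As $\Gamma$ splits, $\kappa$ is onto $R(\Gamma)$. So the axiom holds in $R$.
\end{itemize}
After each step, (a) and (b) follow by induction on derivations. For (a), if
$x:s(\sigma)$ is a variable then the boundary of $h\cdot x$ is
$\kappa(h\cdot\sigma)=\sigma^R(\kappa(h))$. For (b), the case of a variable is
the definition of $\kappa$, and
\[
c(\tau)^R(\kappa(h))=c^R(\kappa(h\cdot\tau))=(h\cdot\tau)\cdot c=h\cdot c(\tau).
\]
There is nothing to do at limit stages, since derivations are finite. So $R(D)$
is a $T'$-model. It is functorial in $D$ by postcomposition.

\emph{The unit.} Let $B$ be a $T'$-model. For $b\in B(\Gamma)$ we write
$\hat b:F'\Gamma\to B$ for the corresponding morphism. We define
$\eta:B\to R(UB)$ on elements by $\eta(b)=U\hat b$. For any $b\in B(\Gamma)$
and any term $t$ in $\Gamma$ we have $U\hat b\cdot t=\eta(t^B(b))$. Taking
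variables for $t$, we see that $\eta$ applied entrywise to $b$ gives
$\kappa(U\hat b)$. Then (b) gives $t^R(\eta(b))=\eta(t^B(b))$. So $\eta$
respects boundaries and operations.

\emph{The counit.} For $s$ a sort of $T$ and $h\in H(\Gamma_s^+)$, we define
$\varepsilon(h)=h(x)$, where $x$ is the last variable of $\Gamma_s^+$. If
$\Gamma$ is a context of $T$, $h\in H(\Gamma)$ and $t$ is a term of $T$, then
\[
\varepsilon(t^R(\kappa(h)))=\varepsilon(h\cdot t)=h(t)
=t^D(h(x_1),\dots,h(x_n))=t^D(\varepsilon(\kappa(h))).
\]
All solutions of $\Gamma_s$ and $\Gamma_c$ in $R(D)$ have the form $\kappa(h)$.
So $\varepsilon:UR(D)\to D$ respects boundaries and operations.

\emph{The triangle identities.} Both $\eta$ and $\varepsilon$ are natural, and
$\varepsilon(\eta(b))=\hat b(x)=b$. Let $h$ be an element of $R(D)$ of sort
$s$. As a solution of $\Gamma_s^+$ it is $\kappa(h)$. So for
$p\in P\Gamma_s^+$ we have
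\[
\varepsilon\big(\eta(h)(p)\big)=\varepsilon\big(p^R(\kappa(h))\big)
=\varepsilon(h\cdot p)=h(p).
\]
This says that $R\varepsilon\circ\eta=\id$. So $R$ is right adjoint to $U$.
\end{proof}

\subsection{The case of weak interpretations}

\begin{lemma}
\label{lSufficient}
The forgetful functor of a weak interpretation has a right adjoint.
\end{lemma}
\begin{proof}
By Theorem \ref{tLocal} it is enough to show that it preserves colimits. Let
$(A_i,\alpha_i)$ be a diagram of models, written as in (\ref{eSection}). Let
$\iota_i:A_i\to A$ be the colimit in $\Alg_T$.

The maps $G\iota_i\circ\alpha_i$ form a cocone, which induces
$\alpha:A\to GA$. We have $\pi\circ\alpha=\id$, since this holds after
composition with each $\iota_i$. Given a cocone of $T_0$-models with vertex
$(B,\beta)$, the induced map $g:A\to B$ satisfies $Gg\circ\alpha=\beta\circ g$
for the same reason. So $(A,\alpha)$ is the colimit in $\Alg_{T_0}$.

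It remains to see that it satisfies $E'$. Let $Y$ be the least set of elements
of $A$ which contains the images of the $\iota_i$ and is closed under the
operations of $T$. The boundary of $c(a)$ consists of terms of $T$ evaluated at
$a$, so $Y$ is closed under boundaries and is a submodel. The colimit cocone
factors through $Y$, so $Y=A$. The images of the $\iota_i$ satisfy $E'$ because
the $\iota_i$ are morphisms of $T_0$-models. Since $E'$ is inductive, all of
$Y$ satisfies $E'$.
\end{proof}

\section{Constructing interpretations from right adjoints}
\label{sConverse}

Now we go in the other direction. A right adjoint $R$ gives a comonad $UR$ on
$\Alg_T$. We turn its underlying functor and its counit into a recursor, and
its comultiplication into inductive equations.

\subsection{From functors to recursors}

\begin{lemma}
\label{lRecursor}
Let $G$ be an endofunctor of $\Alg_T$ with a natural morphism $\pi:GA\to A$.
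Assume that $A\mapsto GA(\Gamma_s^+)$ is representable for each sort $s$. Then
$(G,\pi)$ is isomorphic to the pair defined by a recursor. If $T$ has equality
sorts, this recursor can be chosen pure.
\end{lemma}
\begin{proof}
We build the recursor by induction on the declarations of $T$. For each sort
$s$ already treated, we keep a bijection
\[
\theta:A(\Gamma_s^+,(\Gamma_s^+)^*)\to GA(\Gamma_s^+),
\]
natural in $A\in\Alg_T$. We require these bijections to commute with boundaries
and with the projections to $A$, and to carry $(c,c^*)$ to $c^{GA}$ for each
operation $c$ already treated. By induction on derivations, they then induce
natural bijections $\theta:A(\Gamma,\Gamma^*)\to GA(\Gamma)$ carrying $(t,t^*)$
to $t^{GA}$, for all contexts and terms formed from the treated declarations.

For a sort $s$, let $Q$ represent $A\mapsto GA(\Gamma_s^+)$. Sending an element
$z$ with boundary $g$ to $(\theta^{-1}(g),\pi(z))$ gives a natural map
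\[
\Hom(Q,A)=GA(\Gamma_s^+)\to A(\Gamma_s,\Gamma_s^*,x:s).
\]
It comes from a morphism $F(\Gamma_s,\Gamma_s^*,x:s)\to Q$. By Lemma
\ref{lPresent} there is a telescope $s^*$, pure if $T$ has equality sorts, and
an isomorphism
\[
Q\cong F(\Gamma_s,\Gamma_s^*,x:s,s^*)
\]
under $F(\Gamma_s,\Gamma_s^*,x:s)$. This defines $\theta$ for $s$, and it
commutes with boundaries and projections by construction.

For an operation $\Gamma_c\vdash c:s(\sigma)$, the natural map
\[
\theta^{-1}\circ c^{GA}\circ\theta:
A(\Gamma_c,\Gamma_c^*)\to A(\Gamma_s,\Gamma_s^*,x:s,s^*)
\]
is given by a list of terms over $(\Gamma_c,\Gamma_c^*)$. Its components on
$(\Gamma_s,\Gamma_s^*)$ are $(\sigma,\sigma^*)$ by the induction hypothesis.
Its component on $x$ is $c$, because $\pi$ is a morphism. We define $c^*$ as
the list of its remaining components.

An axiom $\Gamma\vdash l=r$ holds in each $GA$. So $l^*=r^*$ holds for all
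solutions of $(\Gamma,\Gamma^*)$ in all models, and it is provable.
\end{proof}

\subsection{From comonads to weak interpretations}

\begin{lemma}
\label{lComonad}
Let $T\subset T'$ be any extension such that $U$ has a right adjoint $R$. The
category of coalgebras for the comonad $UR$ is isomorphic over $\Alg_T$ to the
category of models of a weak interpretation of $T$. If $T$ has equality sorts,
this can be chosen to be an interpretation.
\end{lemma}
\begin{proof}
Let $G=UR$, with counit $\varepsilon$ and comultiplication $\delta$. For each
sort $s$ of $T$, the adjunction gives
\begin{equation}
\label{eRepresent}
GA(\Gamma_s^+)=\Hom(F'\Gamma_s^+,RA)=\Hom(P\Gamma_s^+,A).
\end{equation}
So Lemma \ref{lRecursor} gives a recursor for $(G,\varepsilon)$, which is pure
if $T$ has equality sorts. The models of its extension by section $T_0$ are the
pairs $(A,\alpha)$ with $\varepsilon\circ\alpha=\id$. Such a pair is a
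coalgebra if and only if the two morphisms of $T$-models
\[
\lambda=G\alpha\circ\alpha,\qquad\rho=\delta\circ\alpha\qquad:A\to GGA
\]
are equal. Both are natural in the $T_0$-model $(A,\alpha)$.

We use (\ref{eRepresent}) twice. An element $z$ of $GGA$ of sort $s$ is
determined by the elements $z(p)(q)$ of $A$, where $p$ ranges over the elements
of $P\Gamma_s^+$, and $q$ over those of $P\Gamma_{s'}^+$ with $s'$ the sort of
$p$. For fixed $s$, $p$ and $q$, the maps
\[
a\mapsto\lambda(a)(p)(q),\qquad a\mapsto\rho(a)(p)(q)
\]
are natural in $(A,\alpha)$, and both take values in the elements whose sort is
that of $q$. So they are given by unary terms $l_{p,q}$ and $r_{p,q}$ of $T_0$.
Let $E'$ be the set of all the equations $l_{p,q}\equiv r_{p,q}$.

An element $a$ satisfies $E'$ if and only if $\lambda(a)=\rho(a)$. So the
models of $(T_0,E')$ are exactly the coalgebras, and they have the same
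morphisms. Finally, if $\lambda$ and $\rho$ agree on $a_1,\dots,a_n$, then they
agree on $c(a_1,\dots,a_n)$ for any operation $c$ of $T$, because they are
morphisms of $T$-models. This holds in all models of $T_0$, so it is provable,
and $E'$ is inductive.
\end{proof}

\subsection{Main theorem and applications}

If $T\subset T'$ adds no sort, we write $T'^=$ for $T^=$ followed by the new
declarations of $T'$.

\begin{theorem}
\label{tMain}
For an extension $T\subset T'$ without new sorts, the following are equivalent:
\begin{enumerate}
\item The forgetful functor $U:\Alg_{T'}\to\Alg_T$ has a right adjoint.
\item $T'$ is isomorphic over $T$ to a weak interpretation of $T$.
\item $T'^=$ is isomorphic over $T^=$ to an interpretation of $T^=$.
\end{enumerate}
If $T$ has equality sorts, they hold if and only if $T'$ is isomorphic over $T$
to an interpretation of $T$.
\end{theorem}
\begin{proof}
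Lemma \ref{lSufficient} shows that (2) implies (1). Assume (1). As there is no
new sort, $U$ creates equalizers. By the dual of Beck's theorem
\cite[VI.7]{ML}, the comparison functor from $\Alg_{T'}$ to the coalgebras for
$UR$ is an isomorphism over $\Alg_T$. So Lemma \ref{lComonad} gives (2), and
also the last assertion.

The equivalences $\Alg_{T^=}\to\Alg_T$ and $\Alg_{T'^=}\to\Alg_{T'}$ commute
with the forgetful functors. So (1) holds for $T\subset T'$ if and only if it
holds for $T^=\subset T'^=$. Since $T^=$ has equality sorts, this is equivalent
to (3).
\end{proof}

\begin{remark}
With new sorts, a right adjoint no longer forces operations to be unary: we can
add a group on a fresh sort, and the right adjoint chooses the trivial group.
In this generality Theorem \ref{tLocal} is the criterion, but weak
interpretations still account for the old sorts. Indeed $U$ always preserves
equalizers, so by the proof of Beck's theorem the comparison functor has a
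fully faithful right adjoint. By Lemmas \ref{lSufficient} and \ref{lComonad},
$U$ has a right adjoint if and only if it factors as a functor with a fully
faithful right adjoint, followed by the forgetful functor of a weak
interpretation.
\end{remark}

Every interpretation is a weak interpretation, and a weak interpretation adds
only unary operations. So Theorem \ref{tMain} proves the conjecture of
\cite{M21}. We now check that both comparisons are strict.

\begin{example}
Extend the theory of monoids by the unary axiom $xx=x$. There is no new
operation, and $U$ preserves the initial object. But in the monoid
$\langle x,y\mid xx=x,\ yy=y\rangle$, the element $xy$ is not idempotent. So
$U$ does not preserve the coproduct of two free models on one generator, and it
has no right adjoint.
\end{example}

For the other comparison we need a form of the classical fact that an algebraic
group whose underlying variety is an affine space is unipotent. We prove it in
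the commutative case, allowing infinite dimension. A polynomial always involves
finitely many variables.

\begin{lemma}
\label{lUnipotent}
Let $I$ be a set, and let $\oplus$ be an abelian group law on $\CC^I$ whose
coordinates are polynomials. For any $g\in\CC^I$ and any polynomial $f$, the
function $k\mapsto f(kg)$ on $\Z$ is polynomial. Here $kg$ is computed using
$\oplus$.
\end{lemma}
\begin{proof}
We can write $f(v\oplus w)$ as a finite sum $\sum_j f_j(v)f'_j(w)$. So the
translates of $f$ span a finite-dimensional space $W$ of polynomials.
Translation by $w$ is an invertible operator $\tau_w$ on $W$. Any linear form
on $W$ is a linear combination of evaluations at points. So in any basis the
entries of $\tau_w$ are polynomials in $w$.

The $\tau_w$ commute, so they are all triangular in some basis. Their diagonal
entries are then complex polynomials in $w$ without zeros, so they are
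constant. At the neutral element $o$ they are equal to $1$. Therefore $\tau_g$
is unipotent, and $f(kg)=(\tau_g^kf)(o)$ is polynomial in $k$.
\end{proof}

\begin{example}
\label{xCounter}
The extension $T'$ of commutative rings in Example \ref{xRing} has a right
adjoint by Lemma \ref{lSufficient}. We show that it is not isomorphic over $T$
to any interpretation.

Assume it is isomorphic to an interpretation $T''$, with set of operations $O$.
The recursor is pure, so $GA=A\times A^O$ for every ring $A$, and the ring
operations of $GA$ have polynomial coordinates. The ring $\Z$ is a model of
$T'$, with $e(k)=0$ for $k$ even and $e(k)=1$ for $k$ odd. So it is a model of
$T''$, and we get an additive map
\[
\Z\to G\Z\to G\CC,\qquad k\mapsto\big(k,(u(k))_{u\in O}\big).
\]
By Lemma \ref{lUnipotent}, each $u\in O$ acts on $\Z$ as a polynomial with
complex coefficients. Such functions $\Z\to\Z$ are closed under composition and
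ring operations. So every unary term of $T''$ acts on $\Z$ as a polynomial. But
$e$ is given by such a term, and parity is not polynomial.
\end{example}

This argument does not mention $E'$. So it applies whichever unary equations
one allows in an interpretation.

\section{Complexity of the existence of a right adjoint}
\label{sComplexity}

The proof of Theorem \ref{tMain} produces infinitely many declarations. One may
hope that finitely many suffice when $T'$ is finite. We show that this fails,
and that any other characterization by finite certificates fails too.

A \emph{Fractran program} is a finite list of positive fractions. One step
multiplies a positive integer by the first fraction giving an integer, and the
program halts when there is none. Endrullis, Grabmayer and Hendriks
\cite[Theorem 2.2]{EGH} proved that deciding whether a Fractran program halts
on all positive integers is $\Pi^0_2$-complete.

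We write $\Nat$ for the theory with one sort, a constant $0$, a unary operation
$S$ and no axiom.

\begin{theorem}
\label{tComplexity}
Deciding whether the forgetful functor of an extension of finite theories has a
right adjoint is $\Pi^0_2$-complete. It is already $\Pi^0_2$-hard for
extensions of $\Nat$ by unary operations, with closed or unary axioms and no
new sort.
\end{theorem}
\begin{proof}
By Theorem \ref{tLocal} we have to check that finitely many morphisms of
$T$-models are bijective on elements. These are the map from the initial model
to $P\emptyset$, and the comparison maps from the pushouts in (\ref{eSquare}).
The elements of $P\Gamma$ are named by a recursively enumerable set of terms,
and equality between them is recursively enumerable. The same holds for the
initial model, and for the pushouts, which are term models of recursively
enumerable extensions of $T$ by constants and closed axioms. The comparison
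maps are computable on names. All of this is uniform in $T$ and $T'$.
Surjectivity says that every name is equal to the image of some name.
Injectivity says that any two names with equal images are equal. Both
statements are $\Pi^0_2$.

For hardness, take a Fractran program with fractions in lowest terms, and let
$d$ be the product of its denominators. Each positive integer is uniquely
$dx+i$ with $x\geq0$ and $1\leq i\leq d$. The fraction which applies to it, if
any, depends only on $i$. So either the program halts at once on every $dx+i$,
and we call $i$ \emph{final}, or it sends $dx+i$ to $a_ix+b_i$ for some
computable positive integers $a_i$ and $b_i$.

We extend $\Nat$ by unary operations $h$, $m_i$ for all $i$, and $n_i$ for $i$
not final. The axioms are $h(0)=0$ and
\begin{align*}
m_i(0)&=S^i0, & m_i(Sx)&=S^dm_i(x) &&\text{for all $i$},\\
n_i(0)&=S^{b_i}0, & n_i(Sx)&=S^{a_i}n_i(x) &&\text{for $i$ not final},\\
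&& h(m_i(x))&=h(n_i(x)) &&\text{for $i$ not final},\\
&& h(m_i(x))&=0 &&\text{for $i$ final}.
\end{align*}
All contexts are empty or have one variable. For a context with one variable,
the vertical maps in (\ref{eSquare}) are identities. So by Theorem
\ref{tLocal}, there is a right adjoint if and only if $P\emptyset$ is initial.
This means that each closed term is provably equal to exactly one numeral.

We have two models on $\mathbb{N}$, both with $m_i(x)=dx+i$ and
$n_i(x)=a_ix+b_i$. In the first, $h$ is zero. In the second, $h$ is the
characteristic function of the positive integers on which the program does not
halt. In particular, distinct numerals are never provably equal.

Assume the program always halts. The operations $m_i$ and $n_i$ provably send
numerals to numerals, and $h(S^k0)=0$ is provable by induction on the running
time from $k$. So each closed term equals a numeral. Assume instead that the
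program does not halt on some $k>0$. Then $h(S^k0)$ has different values in the
two models, so it is not provably equal to any numeral.
\end{proof}

\begin{remark}
Being isomorphic over $\Nat$ to a finite weak interpretation is witnessed by
finite data: a recursor, a set $E'$, translations of the operations in both
directions, and finitely many derivations. So it is a $\Sigma^0_1$ property.
The same holds for finite composites of finite weak interpretations. These
properties imply the existence of a right adjoint, and a $\Pi^0_2$-complete set
is not $\Sigma^0_1$. So some finite extension of $\Nat$ has a right adjoint
without being isomorphic to any such composite.
\end{remark}

\begin{example}
Extend $\Nat$ by unary operations $p$, $q$, $h$ and the axioms
\begin{align*}
p(0)&=0, & p(Sx)&=S^2p(x), & h(0)&=0, & h(p(x))&=h(x),\\
q(0)&=0, & q(Sx)&=S^3q(x), & h(S0)&=0, & h(Sp(x))&=h(S^2q(x)).
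\end{align*}
The argument above applies to the map sending $2x$ to $x$ and $2x+1$ to $3x+2$,
with $1$ as the halting value. So this forgetful functor has a right adjoint if
and only if the Collatz conjecture holds. A similar encoding for streams
appears in \cite{EGH}.
\end{example}

\section{Conclusion}

We showed that recursion on unary operations and induction on unary equations
is the only way for an extension without new sorts to have cofree models. The
recursion has to be allowed to carry equations along, either directly in a weak
interpretation or through equality sorts. Example \ref{xCounter} shows that
this cannot be avoided, and Theorem \ref{tComplexity} shows that the
characterization cannot be made finite.

We leave one natural question open. Having equality sorts is sufficient for
every weak interpretation of $T$ to be isomorphic to an interpretation, but we
have not determined all the theories $T$ with this property. In particular we
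do not know whether it holds for the theory of models of type theory used in
\cite{M21}, before equality sorts are added to it.

\end{document}
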